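\documentclass[english]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{babel}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{qn}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\su}{\subseteq}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\U}{U}

\title{Sparse cuts and rainbow cycles in proper edge-colourings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A cycle in an edge-coloured graph is \emph{rainbow} if its edges have pairwise different colours. Alon, Buci\'c, Sauermann, Zakharov and Zamir proved that a properly edge-coloured graph on $n$ vertices with no rainbow cycle has average degree $O(\log n\log\log n)$, and Lin recently found a short proof of their theorem. We give a simpler one. One averaging step shows that two vertices which are not joined by a rainbow path are separated by a sparse cut, and the theorem follows by induction on the two sides of this cut. The same argument also applies to directed graphs.
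\end{abstract}

\section{Introduction}

Many problems in extremal combinatorics ask how dense a structure can be while avoiding some configuration. When such a problem is translated into the language of graphs, the edges often come with labels, such as the symbols of a Latin square or the generators of a group, and these labels tend to form a \emph{proper}\footnote{That is, the edges of each colour form a matching.} edge-colouring. A configuration in which no label is used twice then becomes a \emph{rainbow} subgraph, meaning one whose edges have pairwise different colours. The survey of Sudakov \cite{Sudakov} contains many examples.

A basic question of this kind was posed in 2007 by Keevash, Mubayi, Sudakov and Verstra\"ete \cite{KMSV}: how large can the average degree of a properly edge-coloured $n$-vertex graph be if it has no rainbow cycle? The hypercube, coloured by the directions of its edges, shows that it can be $\log_2 n$. Their upper bound of $O(n^{1/3})$ was lowered to $e^{(\log n)^{1/2+o(1)}}$ by Das, Lee and Sudakov \cite{DLS}, to $O(\log^4 n)$ by Janzer \cite{Janzer}, to $(\log n)^{2+o(1)}$ by Tomon \cite{Tomon}, and to $O(\log^2 n)$ by Janzer and Sudakov \cite{JS} and by Kim, Lee, Liu and Tran \cite{KLLT}. The best known bound is the following theorem of Alon, Buci\'c, Sauermann, Zakharov and Zamir \cite{ABSZZ}, which has applications to additive number theory \cite{ABSZZ} and to locally correctable codes \cite{AG}.

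\begin{theorem}\label{thm-main}
There is an absolute constant $C>0$ with the following property. If $n\ge 3$ and $G$ is a properly edge-coloured $n$-vertex graph whose average degree is at least $C\log n\log\log n$, then $G$ has a rainbow cycle.
\end{theorem}

We give a simple and self-contained proof of this theorem, in the following explicit form.

\begin{theorem}\label{thm-explicit}
For every $n\ge 2$, a properly edge-coloured $n$-vertex graph with no rainbow cycle has at most $(4\log\log n+3)\cdot n\log n$ edges.
\end{theorem}

Since $\log\log n>1/12$ for $n\ge 3$, this gives Theorem~\ref{thm-main} with $C=80$.

The proof in \cite{ABSZZ} passes to an expander subgraph and splits the colours at random into two halves. It then shows that, with either half, most vertices can be reached from a fixed vertex by rainbow walks, so that the two reachable sets meet. The growth of these sets is controlled by a delicate random process, which Kuang and Wang \cite{KW} have adapted to rainbow subdivisions. The simplest earlier proof we know of is due to Lin \cite{Lin}, who also treats list-coloured graphs. Lin follows the same plan, but keeps each colour with probability $q$ and studies the expected logarithm of the size of the reachable set as a function of $q$. Estimates for two types of boundary edges and the Margulis--Russo formula give a differential inequality for this function, which is solved up to $q=1/2$.

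Our proof never has to show that a reachable set is large. We arrange that one particular vertex is unreachable, and use the reachable set only as a cut. This removes the splitting of the colours, the intersection argument, the parameter $q$ and the differential inequality. What remains is one inequality for each colour and one telescoping sum.

Several ingredients come from earlier work. The reachable sets, and the idea that a boundary edge makes itself felt when its colour is either added or removed, are from \cite{ABSZZ}. Bounding the whole boundary by the effects of changing single colours is from \cite{Lin}. Our induction plays the role of the choice of an extremal subgraph in \cite{ABSZZ,KW,Lin,Tomon}. Choosing a cut with a doubly logarithmic potential and recursing on both sides goes back to Seymour's work on feedback sets in digraphs \cite{Seymour}.

\vspace{0.2cm}
\textbf{Notation.} Graphs are finite and simple, and logarithms are natural. For $U\su V(G)$, we write $\partial_G(U)$ for the number of edges of $G$ with exactly one end in $U$. The symmetric difference of sets is denoted by $\sd$.

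\section{Proof Overview}

To prove a bound of $Kn\log n$ edges by induction, it is enough to find a non-empty proper vertex subset $U$ with $\partial_G(U)\le K h(|U|)$, where $h(t)=n\log n-t\log t-(n-t)\log(n-t)$. Pick an edge $xy$ and discard its colour. For a set $\A$ of the remaining colours, let $\U(\A)$ consist of the vertices that can be reached from $x$ by a rainbow walk with colours in $\A$. If there is no rainbow cycle, then $y\notin \U(\A)$, so every $\A$ defines a cut.

If $m$ edges of colour $c$ cross this cut, then switching $c$ into or out of $\A$ changes $|\U(\A)|$ by at least $m$. So we want a set $\A$ at which switching single colours has a small total effect. For any increasing set function, there is a set at which this total effect is at most the range of the function. We apply this to $\int_1^{|\U(\A)|}dt/h(t)$, whose range is $O(\log\log n)$.

\section{Preliminaries}

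We need one standard averaging fact. Its proof is the random ordering argument behind the Shapley value \cite{Shapley}, and it can be viewed as a discrete substitute for the Margulis--Russo formula.

\begin{lemma}\label{lemma-average}
Let $\C$ be a finite set, and let $\Phi\colon 2^{\C}\to\mathbb{R}$ be non-decreasing with respect to inclusion. Then some $\A\su\C$ satisfies
\[\sum_{c\in\C}\big|\Phi(\A\sd\{c\})-\Phi(\A)\big|\le \Phi(\C)-\Phi(\emptyset).\]
\end{lemma}

\begin{proof}
Order $\C$ together with an extra symbol $*$ uniformly at random. Let $\A$ and $\A_c$ be the sets of elements of $\C$ that precede $*$ and $c$, respectively. Swapping $*$ and $c$ shows that $\A\setminus\{c\}$ has the same distribution as $\A_c$. So the term for $c$, which equals $\Phi(\A\cup\{c\})-\Phi(\A\setminus\{c\})$, has the same expectation as $\Phi(\A_c\cup\{c\})-\Phi(\A_c)$. In every ordering, the sum of the latter differences telescopes to $\Phi(\C)-\Phi(\emptyset)$.
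\end{proof}

\section{Finding a rainbow cycle}

We deduce Theorem~\ref{thm-explicit} from the following proposition, which is proved in the next section.

\begin{proposition}\label{prop-cut}
Let $G$ be a properly edge-coloured graph on $n$ vertices, and let $x\ne y$ be vertices which are not joined by a rainbow path. Let $h\colon[0,n]\to[0,\infty)$ be concave, and positive on $(0,n)$. Then there is a set $U\su V(G)$ with $x\in U$ and $y\notin U$ such that
\[\partial_G(U)\le 2h(|U|)\int_1^{n-1}\frac{dt}{h(t)}.\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm-explicit} assuming Proposition~\ref{prop-cut}]
We use induction on $n$. Put $K=4\log\log n+3>0$ and
\[h(t)=t\log\frac nt+(n-t)\log\frac{n}{n-t},\qquad h(0)=h(n)=0.\]
This function is concave and symmetric about $n/2$, and
\[\int_1^{n-1}\frac{dt}{h(t)}\le 2\int_1^{n/2}\frac{dt}{t\log (n/t)}=2(\log\log n-\log\log 2).\]

Let $G$ be a properly edge-coloured $n$-vertex graph with no rainbow cycle. We may assume that it has an edge $xy$. After deleting all edges with the colour of $xy$, no rainbow path joins $x$ to $y$. Let $U$ be the set given by Proposition~\ref{prop-cut} for the remaining graph, and let $u=|U|$. The deleted edges form a matching, so at most $\min(u,n-u)\le h(u)/\log 2$ of them leave $U$. Hence
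\[\partial_G(U)\le \Big(4\log\log n-4\log\log 2+\frac1{\log 2}\Big)h(u)\le Kh(u).\]
By induction (or trivially, for a single vertex), the two sides of the cut span at most $Ku\log u$ and $K(n-u)\log(n-u)$ edges. Together with $Kh(u)$, these add up to exactly $Kn\log n$.
\end{proof}

\section{Proof of Proposition~\ref{prop-cut}}

Let $\C$ be the set of colours used on $G$. For $\A\su\C$, let $\U(\A)$ be the set of vertices that can be reached from $x$ by a rainbow walk with colours in $\A$. This set grows with $\A$, and it always contains $x$ but not $y$. Apply Lemma~\ref{lemma-average} to
\[\Phi(\A)=\int_1^{|\U(\A)|}\frac{dt}{h(t)},\]
and fix the resulting set $\A$. Put $U=\U(\A)$ and $u=|U|$, and let $m_c$ be the number of edges of colour $c$ that leave $U$. These edges form a matching, so $m_c\le\min(u,n-u)$.

Consider an edge $vw$ of colour $c$ with $v\in U$ and $w\notin U$. If $c\notin\A$, then appending $vw$ to a walk to $v$ shows that $w\in \U(\A\cup\{c\})$. If $c\in\A$, then $v\notin\U(\A\setminus\{c\})$, as otherwise appending $vw$ would give $w\in U$. Thus $|\U(\A\sd\{c\})|$ differs from $u$ by at least $m_c$.

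Since $h$ is concave and non-negative, $h(t)/h(u)\le \max\big(\frac tu,\frac{n-t}{n-u}\big)$, and this is at most $2$ when $|t-u|\le m_c$. Therefore $|\Phi(\A\sd\{c\})-\Phi(\A)|\ge m_c/(2h(u))$. Summing over all colours gives
\[\frac{\partial_G(U)}{2h(u)}\le\sum_{c\in\C}\big|\Phi(\A\sd\{c\})-\Phi(\A)\big|\le\Phi(\C)-\Phi(\emptyset)\le\int_1^{n-1}\frac{dt}{h(t)},\]
as required. \qed

\section{Concluding remarks}

Our argument never traverses a walk backwards, so it also works for digraphs. Call a colouring of the arcs \emph{proper} if arcs with a common tail, or with a common head, get different colours.

\begin{proposition}\label{prop-directed}
A properly arc-coloured digraph on $n\ge 2$ vertices with no rainbow directed cycle can be made acyclic by deleting at most $(4\log\log n+3)\cdot n\log n$ arcs.
\end{proposition}

\begin{proof}
Take all walks and paths to be directed, and let $\partial_G(U)$ count the arcs from $U$ to its complement. Those of any one colour still form a matching, so Proposition~\ref{prop-cut} holds with the same proof when there is no rainbow path from $x$ to $y$. Now repeat the proof of Theorem~\ref{thm-explicit}, starting with an arc from $y$ to $x$. Once the at most $Kh(u)$ arcs leaving $U$ are deleted, every directed cycle lies within one side of the cut, and we apply induction to each side.
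\end{proof}

Theorem~\ref{thm-explicit} is the special case in which every edge is replaced by two opposite arcs of its colour.

It remains open whether the factor $\log\log n$ is needed in Theorem~\ref{thm-main}; see \cite[Conjecture~8.1]{Montgomery}. In our proof it arises only from the integral of $1/h$, to which the range $2^{-j-1}\le t/n\le 2^{-j}$ contributes $\Theta(1/j)$. A positive answer to the following question would remove it.

\begin{qn}
Is the conclusion of Proposition~\ref{prop-directed} true with $O(n\log n)$ arcs?
\end{qn}

\end{document}
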